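\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Card}{\#}

\title{A short proof of the characterization\\of dendric preserving morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dendric words form a common generalization of Sturmian words, Arnoux-Rauzy words and codings of regular interval exchanges. Gheeraert proved that a non-erasing morphism sends every dendric word to a dendric word if and only if it is, up to renaming the letters, a product of Arnoux-Rauzy morphisms. We give a short proof of this theorem by testing the morphism on words that are mostly made of a single letter. The proof needs no interval exchanges, no general bound on the complexity of morphic images and no result on Sturmian morphisms, and it is the same for all alphabet sizes. Independently, we give a short proof of Gheeraert's additive bound on the complexity of morphic images.
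\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The pairs of letters that surround a factor of a bi-infinite word are the edges of a bipartite graph, its extension graph. The word is dendric when all these graphs are trees. This class was introduced in~\cite{acyclic}, and it contains the Sturmian words, the Arnoux-Rauzy words and the codings of regular interval exchanges.

For each such class, one can ask which morphisms preserve it. The answer is due to Mignosi and S\'e\'ebold~\cite{MS} for Sturmian words and to Justin and Pirillo~\cite{JP} for episturmian words. For dendric words, a special family of morphisms was treated in~\cite{ternary}, and Gheeraert~\cite{G} then settled the general case: up to renaming the letters, the dendric preserving morphisms are the products of Arnoux-Rauzy morphisms.

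The proof in~\cite{G}, which is the only one that we know of, has three substantial prerequisites. To compare the two alphabets, it uses a general theorem on the complexity of morphic images, obtained from coverings and maximal suffix codes. To produce test words, it uses the existence of regular interval exchanges with prescribed factors of length~2 and the dendricity of their codings. To handle two letters, it uses the classification of Sturmian morphisms.

In this paper, we remove all three by choosing degenerate test words. The first ones consist of long runs of one letter separated by isolated letters. The factors of their images can be counted directly, and this compares the alphabets. The second ones are obtained by replacing the right half of a dendric word by repetitions of a new letter. They take the place of interval exchanges and make the binary case no different from the others. The final induction also becomes lighter, as it only follows the total length of the morphism.

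We keep from~\cite{G} the idea of looking for a cycle in the extension graph of the word that surrounds every boundary between two images of letters, and of then reading the first Arnoux-Rauzy morphism on the extension graph of the empty word. Removing one such morphism at a time, by induction on the total length, is a classical method for episturmian morphisms, see~\cite{JP,Richomme}. Everything that we borrow is proved here, apart from one textbook fact on primitive morphisms.

\bigskip

Section~\ref{S:definitions} fixes the notation and Section~\ref{S:dendric} builds the test words. In Section~\ref{S:complexity}, which is not needed for the characterization, we give a short proof of the complexity theorem of~\cite{G}. The characterization is proved in Section~\ref{S:preserving}. We end that section with a complement showing that uniformly recurrent test words are enough.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
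\section{Definitions}\label{S:definitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our conventions are those of~\cite{G}. Alphabets are finite and have at least two letters, except where we say otherwise. The empty word is $\eps$, and $w^\omega$ stands for $www\cdots$. A bi-infinite word $x \in \cA^\Z$ is \emph{over} $\cA$ if it contains every letter of $\cA$. We write $\cL(x)$ for its set of finite factors and $p_x(n)$ for the number of those of length $n$. The word $x$ is \emph{uniformly recurrent} if each of its factors occurs in all its long enough factors. No recurrence is assumed unless it is stated.

All morphisms $\sigma : \cA^* \to \cB^*$ are \emph{non-erasing}, meaning that $\sigma(a) \neq \eps$ for $a \in \cA$, and each letter of $\cB$ is required to occur in some $\sigma(a)$. Thus $\sigma(x)$ is over $\cB$ whenever $x$ is over $\cA$. The word $\sigma(x)$ is the concatenation of the \emph{blocks} $\sigma(x_i)$, $i \in \Z$. The \emph{total length} of $\sigma$ is $|\sigma| = \sum_{a \in \cA} |\sigma(a)|$. A \emph{bijective coding} is a morphism induced by a bijection from $\cA$ to $\cB$.

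A morphism $\theta : \cA^* \to \cA^*$ is \emph{primitive} if, for some $k$, each word $\theta^k(a)$, $a \in \cA$, contains all the letters. In that case, there is a uniformly recurrent word $t$ over $\cA$ with $\cL(\theta(t)) = \cL(t)$, see~\cite[Chapter~5]{Queffelec}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dendric words}\label{S:dendric}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $x$ be a bi-infinite word over $\cA$ and let $w \in \cL(x)$. The \emph{extension graph} $\cE_x(w)$ has a left vertex $a$ for each factor $aw$, a right vertex $b$ for each factor $wb$, and an edge $(a,b)$ for each factor $awb$, where $a, b \in \cA$. It has no isolated vertex, so we identify it with its set of edges. The word $x$ is \emph{dendric} if $\cE_x(w)$ is a tree for every $w \in \cL(x)$. This property is preserved by taking the mirror image.

The factor $w$ is \emph{left} (resp., \emph{right}) \emph{special} if $\cE_x(w)$ has several left (resp., right) vertices, and \emph{bispecial} if it is both. The graph of a factor that is not bispecial is a star, hence a tree. A non-empty bispecial factor begins with a left special letter and ends with a right special letter.

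The \emph{multiplicity} $m_x(w)$ is the number of edges of $\cE_x(w)$, minus its number of vertices, plus one. Put $s_x(n) = p_x(n+1) - p_x(n)$. The multiplicities of the factors of length $n$ add up to $p_x(n+2) - 2p_x(n+1) + p_x(n) = s_x(n+1) - s_x(n)$. This gives Cassaigne's formula~\cite{Cassaigne}
\begin{equation}\label{E:Cassaigne}
    s_x(n) = \Card \cA - 1 + \sum_{w \in \cL(x),\ |w| < n} m_x(w).
\end{equation}
If $x$ is dendric, all the multiplicities vanish and
\begin{equation}\label{E:complexity}
    p_x(n) = (\Card \cA - 1)n + 1.
\end{equation}

\begin{defi}
For $\ell \in \cA$, the \emph{Arnoux-Rauzy morphisms} $L_\ell$ and $R_\ell$ of $\cA^*$ fix $\ell$ and send each letter $a \ne \ell$ to $\ell a$ and to $a\ell$ respectively. We write $D_\ell$ for the tree $(\{\ell\} \times \cA) \cup (\cA \times \{\ell\})$.
\end{defi}

The action of these morphisms on extension graphs is known, see~\cite[Section~5]{G}.

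\begin{lem}\label{L:AR}
Let $x$ be a bi-infinite word over $\cA$ and let $y$ be $L_\ell(x)$ or $R_\ell(x)$. Then
\[
    \cE_y(\eps) = D_\ell \qquad \text{and} \qquad \cE_y(L_\ell(w)\ell) = \cE_x(w) \quad \text{for all } w \in \cL(x),
\]
and every non-empty bispecial factor of $y$ is one of these words $L_\ell(w)\ell$. Hence $y$ is dendric if and only if $x$ is.
\end{lem}
\begin{proof}
Since $L_\ell(w)\ell = \ell R_\ell(w)$ for all $w$, the two images have the same factors, and we take $y = L_\ell(x)$. The blocks of $y$ start exactly at the occurrences of $\ell$. Moreover, for each letter $a$, the word $L_\ell(a)$ ends with $a$ and $L_\ell(a)\ell$ begins with $\ell a$. Thus $\cE_y(\eps) = D_\ell$, and a non-empty bispecial factor begins and ends with $\ell$. Any factor that begins and ends with $\ell$ is uniquely written as $L_\ell(w)\ell$, by cutting before each $\ell$. Its occurrences in $y$ correspond to those of $w$ in $x$, and they are surrounded by the same pairs of letters.
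\end{proof}

We first use this lemma to recover the classical $d$-bonacci words.

\begin{lem}\label{L:bonacci}
For each $e \in \cA$, there is a uniformly recurrent dendric word $t_e$ over $\cA$ such that $\cE_{t_e}(\eps) = D_e$ and the graph of every bispecial factor is one of the $D_a$, $a \in \cA$. This also holds if $\Card \cA = 1$.
\end{lem}
\begin{proof}
If $\cA = \{e\}$, take the constant word. Otherwise, let $\pi$ permute all the letters cyclically and let $\theta = L_e \circ \pi$. Each $\theta(a)$ contains $e$ and $\pi(a)$, so $\theta$ is primitive. Take a uniformly recurrent word $t_e$ over $\cA$ with the same factors as $L_e(\pi(t_e))$. By Lemma~\ref{L:AR}, the graph of $\eps$ is $D_e$, and the graph of any other bispecial factor is the image under $\pi$ of the graph of a shorter one. Induction on the length completes the proof.
\end{proof}

The remaining test words are obtained by cutting such a word.

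\begin{lem}\label{L:tests}
Let $\cA$ be an alphabet.
\begin{enumerate}
\item\label{I:path}
    For any three distinct letters $b, c, e$, some dendric word over $\cA$ contains $ee$, $eb$, $be$ and $bc$.
\item\label{I:avoid}
    No word of length 2 occurs in all the dendric words over $\cA$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c \in \cA$ and let $b, e \in \cA \setminus \{c\}$, possibly equal. Let $t$ be the word $t_e$ over $\cA \setminus \{c\}$. Cut $t$ just after an occurrence of $b$, call $t^-$ the left half, and put
\[
    x = t^- c^\omega.
\]
By uniform recurrence, $t^-$ has the same factors as $t$. So $\cE_x(\eps)$ is the tree $\cE_t(\eps)$ with the pendant path $(b,c), (c,c)$ attached. If $w \in \cL(t)$ is non-empty, then $\cE_x(w)$ is the tree $\cE_t(w)$, with one more leaf $c$ when $w$ is a suffix of $t^-$. Every other factor ends with $c$ and is not right special. Hence $x$ is dendric.

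This proves item~\ref{I:path}. For item~\ref{I:avoid}, the word $x$ avoids $cb$, and the word $t_e$ over $\cA$ avoids $cc$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factor complexity}\label{S:complexity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Section~\ref{S:preserving} does not use the complexity theorem of~\cite{G}, but this theorem also has a short proof. The coverings counted in~\cite{G} are the factors of an auxiliary word, to which we can apply~\eqref{E:Cassaigne}. This word comes from the standard decomposition of a morphism into a subdivision and a letter-to-letter map, used for complexity estimates by Lustig~\cite{Lustig}.

\begin{thm}[Gheeraert~\cite{G}]\label{T:complexity}
Let $x \in \cA^\Z$ and let $\sigma : \cA^* \to \cB^*$ be a non-erasing morphism. Assume that $m_x(w) \geq 0$ for all long enough $w \in \cL(x)$, or that $m_x(w) \leq 0$ for all long enough $w \in \cL(x)$. Then there is a constant $C$ such that $p_{\sigma(x)}(n) \leq p_x(n) + C$ for all $n \geq 0$.
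\end{thm}
\begin{proof}
We may assume that $x$ is over $\cA$, allowing $\Card \cA = 1$ here. Under the second hypothesis, \eqref{E:Cassaigne} and $s_x \geq 0$ show that only finitely many multiplicities are negative. So the first hypothesis holds in both cases.

Let $\gamma(a) = (a,1)(a,2)\cdots(a,|\sigma(a)|)$ for $a \in \cA$, and let $z = \gamma(x)$, a word over $|\sigma|$ letters. As $\sigma(x)$ is a letter-to-letter image of $z$, we have $p_{\sigma(x)} \leq p_z$. In $z$, a left special letter starts a block and a right special letter ends one. Each non-empty bispecial factor is therefore $\gamma(w)$ for a unique non-empty $w \in \cL(x)$, and $\cE_z(\gamma(w))$ is a copy of $\cE_x(w)$ for every non-empty $w \in \cL(x)$. The graph $\cE_z(\eps)$ consists of a copy of $\cE_x(\eps)$ and of $|\sigma| - \Card \cA$ isolated edges, so $|\sigma| + m_z(\eps) = \Card \cA + m_x(\eps)$. Applying~\eqref{E:Cassaigne} to $x$ and to $z$ gives, for $n \geq 1$,
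\[
    s_x(n) - s_z(n) = \sum_{w \in \cL(x),\ |w| < n \leq |\sigma(w)|} m_x(w).
\]
The words in this sum have length at least $n / |\sigma|$, so the sum is non-negative for large $n$. Thus $p_z - p_x$ is eventually non-increasing, and it is bounded above.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dendric preserving morphisms}\label{S:preserving}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defi}
We call a morphism $\sigma : \cA^* \to \cB^*$ \emph{dendric preserving} if it maps all the dendric words over $\cA$ to dendric words.
\end{defi}

In the next four lemmas, $\sigma : \cA^* \to \cB^*$ is dendric preserving. We begin by comparing the alphabets. The point is to let the test word depend on the length of the factors that we count.

\begin{lem}\label{L:alphabets}
We have $\Card \cB \leq \Card \cA$.
\end{lem}
\begin{proof}
Let $e \in \cA$ and $n \geq 1$. The word $x = L_e^n(t_e)$ is dendric, and in it every letter $a \neq e$ is preceded and followed by $e^n$. Consider an occurrence of a factor of length $n$ in $\sigma(x)$. If it only meets blocks coming from $e$, the factor is one of the at most $|\sigma(e)|$ factors of length $n$ of $\sigma(e)^\omega$. If it meets a block coming from $a \ne e$, it lies in $\sigma(e^n a e^n)$, in one of $|\sigma(a)| + n - 1$ positions. By~\eqref{E:complexity},
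\[
    (\Card \cB - 1) n + 1 = p_{\sigma(x)}(n) \leq |\sigma| + (\Card \cA - 1)(n-1).
\]
It remains to let $n$ tend to infinity.
\end{proof}

Next, we describe what surrounds the boundary between two blocks. The word $u$ below is the word $s_\sigma p_\sigma$ of~\cite{G}.

\begin{lem}\label{L:boundary}
There are a word $u \in \cB^*$ and bijections $f, g : \cA \to \cB$ such that, for all $x \in \cA^\Z$ and $i \in \Z$, the word $g(x_i)\, u\, f(x_{i+1})$ occurs in $\sigma(x)$ across the boundary between the blocks $\sigma(x_i)$ and $\sigma(x_{i+1})$.
\end{lem}
\begin{proof}
The right-infinite words $\sigma(z)$, $z \in \cA^\N$, are not all equal to the same word $\xi$. Otherwise, every factor of any $\sigma(x)$ would occur in some $\sigma(a)\xi$ starting inside $\sigma(a)$, so $p_{\sigma(x)} \leq |\sigma|$, which contradicts~\eqref{E:complexity} when $x$ is dendric over $\cA$. Let $u^+$ be their longest common prefix. For $a \in \cA$, all the words $\sigma(az)$ begin with $\sigma(a)u^+$, which is longer than $u^+$. They therefore begin with $u^+ f(a)$ for a letter $f(a)$ that only depends on $a$. By maximality of $u^+$, the map $f$ is not constant. In the same way, left-infinite words give a suffix $u^-$ and a non-constant map $g$. The word $u = u^- u^+$ occurs as stated. By Lemma~\ref{L:alphabets}, we only have to show that $f$ and $g$ are injective.

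Suppose that a fiber $F$ of $f$ has at least two elements. Since $F \ne \cA$ and $g$ is not constant, there are $b \in F$ and $e \notin F$ with $g(b) \neq g(e)$. Take $c \in F \setminus \{b\}$ and, by Lemma~\ref{L:tests}, a dendric word $x$ over $\cA$ containing $ee$, $eb$, $be$ and $bc$. As $f(c) = f(b) \neq f(e)$, these four factors give a cycle in $\cE_{\sigma(x)}(u)$, shown in Figure~\ref{F:cycle}. This is a contradiction. The mirror argument applies to $g$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=0.5cm,inner sep=0pt}]
    \node[v] (le) at (0,2) {$e$};
    \node[v] (lb) at (0,1) {$b$};
    \node[v] (re) at (2,2) {$e$};
    \node[v] (rb) at (2,1) {$b$};
    \node[v] (rc) at (2,0) {$c$};
    \draw[thick] (le) -- (re) (le) -- (rb) (lb) -- (re) (lb) -- (rc);
    \node[anchor=east] (ge) at (6,2) {$g(e)$};
    \node[anchor=east] (gb) at (6,0.5) {$g(b)$};
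    \node[anchor=west] (fe) at (8,2) {$f(e)$};
    \node[anchor=west] (fb) at (8,0.5) {$f(b) = f(c)$};
    \draw[thick] (ge.east) -- (fe.west) -- (gb.east) -- (fb.west) -- (ge.east);
\end{tikzpicture}
\caption{A path in $\cE_x(\eps)$ (left) closes up into a cycle in $\cE_{\sigma(x)}(u)$ (right).}
\label{F:cycle}
\end{figure}

We now distinguish two cases according to $u$. In both, we exhibit a spanning tree of $\cE_{\sigma(x)}(\eps)$, which has to be the whole graph.

\begin{lem}\label{L:empty}
If $u = \eps$, then $\sigma$ is a bijective coding.
\end{lem}
\begin{proof}
Let $x$ be dendric over $\cA$. The edges $(g(a), f(b))$ with $ab \in \cL(x)$ form a spanning tree of $\cE_{\sigma(x)}(\eps)$, so there is no other edge. If the image of a letter had a factor $g(a)f(b)$ of length~2, then $ab$ would occur in every such $x$, contrary to Lemma~\ref{L:tests}. Hence each $\sigma(a)$ is reduced to its first letter, which is $f(a)$.
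\end{proof}

\begin{lem}\label{L:non-empty}
If $u \ne \eps$, then $\sigma = L_\ell \circ \tau$ or $\sigma = R_\ell \circ \tau$ for some $\ell \in \cB$ and some dendric preserving morphism $\tau : \cA^* \to \cB^*$ with $|\tau| < |\sigma|$.
\end{lem}
\begin{proof}
Let $k$ and $\ell$ be the first and last letters of $u$, and let $x$ be any dendric word over $\cA$. As $f$ and $g$ are onto, $\cE_{\sigma(x)}(\eps)$ contains the spanning tree $(\{\ell\} \times \cB) \cup (\cB \times \{k\})$, so it is equal to it. If $k \neq \ell$, then $k$ can only be followed by $k$ and $\sigma(x)$ ends with $k^\omega$. This is impossible because $u$ occurs at every boundary. Thus
\begin{equation}\label{E:star}
    \cE_{\sigma(x)}(\eps) = D_\ell \quad \text{for every dendric word $x$ over $\cA$.}
\end{equation}

For any $a, b \in \cA$, the word $t_a$ contains $ab$. By~\eqref{E:star}, of any two consecutive letters of $\sigma(ab)$, at least one is $\ell$. Since $a$ and $b$ are arbitrary, either all the images of letters begin with $\ell$, or they all end with $\ell$. In the first case, cutting the images before each $\ell$ gives $\sigma = L_\ell \circ \tau$. In the second case, cutting after each $\ell$ gives $\sigma = R_\ell \circ \tau$.

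The morphism $\tau$ is non-erasing. Its images contain every letter of $\cB \setminus \{\ell\}$, so $|\tau| < |\sigma|$. They also contain $\ell$, since $\ell\ell$ occurs in $\sigma(x)$ by~\eqref{E:star}. Therefore, for every dendric word $x$ over $\cA$, the word $\tau(x)$ is over $\cB$, and it is dendric by Lemma~\ref{L:AR}.
\end{proof}

\begin{thm}[Gheeraert~\cite{G}]\label{T:main}
A non-erasing morphism $\sigma : \cA^* \to \cB^*$ is dendric preserving if and only if $\sigma = \alpha \circ \kappa$, where $\kappa : \cA^* \to \cB^*$ is a bijective coding and $\alpha$ is a possibly empty product of Arnoux-Rauzy morphisms of $\cB^*$.
\end{thm}
\begin{proof}
These morphisms are dendric preserving by Lemma~\ref{L:AR}. The converse follows from Lemmas~\ref{L:empty} and~\ref{L:non-empty} by induction on $|\sigma|$.
\end{proof}

The coding can equally be placed on the left, since $L_{\kappa(a)} \circ \kappa = \kappa \circ L_a$ and $R_{\kappa(a)} \circ \kappa = \kappa \circ R_a$.

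\bigskip

The proof of the characterization is now complete. Some authors include uniform recurrence in the definition of dendric words, which excludes the words $t^- c^\omega$. The following complement shows that the theorem does not depend on this convention.

\begin{prop}\label{P:recurrent}
If a non-erasing morphism $\sigma : \cA^* \to \cB^*$ maps all the uniformly recurrent dendric words over $\cA$ to dendric words, then it has the form given in Theorem~\ref{T:main}.
\end{prop}
\begin{proof}
We run the same induction with uniformly recurrent words $x$ only. The words $t_e$ and their morphic images are uniformly recurrent, so we just have to replace the two uses of Lemma~\ref{L:tests}.

For Lemma~\ref{L:boundary}, take $x = \psi(t_e)$, where $\psi(c) = ebc$ and $\psi(a) = L_e(a)$ for $a \neq c$. The graph $\cE_x(\eps)$ is $D_e$ with the edge $(e,c)$ replaced by $(b,c)$. It is a tree and it has the four required edges. The blocks start exactly at the occurrences of $e$, and a non-empty bispecial factor begins with $e$ and ends with $e$ or $b$. It is thus $\psi(w)e$ or $\psi(w)eb$ for some $w \in \cL(t_e)$. The graph of $\psi(w)e$ is $\cE_{t_e}(w)$ with the right vertices $b$ and $c$ identified. The graph of $\psi(w)eb$ is a copy of the subgraph of $\cE_{t_e}(w)$ formed by the edges at these vertices. When both vertices are present, they have a common neighbor by Lemma~\ref{L:bonacci}. So both graphs are trees and $x$ is dendric.

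For Lemma~\ref{L:empty}, the proof shows that, if $g(a)f(b)$ occurs in the image of a letter, then $ab$ occurs in every $t_e$, which forces $\cA = \{a,b\}$. We may therefore assume that $\cA = \{0,1\}$ and, after renaming $\cB$, that $f$ is the identity. The only possible factors of length 2 of $\sigma(0)$ and $\sigma(1)$ are then $g(0)1$ and $g(1)0$. If $g$ exchanged the letters, these would be $11$ and $00$, although $\sigma(0)$ would begin with $0$ and end with $1$. So $g$ is the identity, $\sigma(0) = (01)^i0$ and $\sigma(1) = (10)^j1$. The word $x = L_1^3(t_1)$ contains $1110111$, so $\sigma(x)$ contains $1\sigma(1)1$, $1\sigma(1)0$ and $0\sigma(1)1$. If $i \geq 1$, it also contains $0\sigma(1)0$, a prefix of $\sigma(01) = (01)^{i+j+1}$, and the graph of $\sigma(1)$ has a cycle. Hence $i = 0$, and $j = 0$ by symmetry.
\end{proof}

On two letters, the languages of uniformly recurrent dendric words are the Sturmian languages. The description of the Sturmian morphisms~\cite{MS} is thus a consequence of Proposition~\ref{P:recurrent}.

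%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have reproved the two main results of~\cite{G}. That paper also gives a variant of Theorem~\ref{T:main} for abstract families of test words, under the assumption $\Card \cB \leq \Card \cA$, and applies it to interval exchanges. We have not revisited this variant.

Our proof uses infinitely many test words only in Lemma~\ref{L:alphabets}, and that lemma also follows from Theorem~\ref{T:complexity} and~\eqref{E:complexity} applied to a single word. A morphism is therefore dendric preserving as soon as it preserves the dendricity of finitely many explicit words that only depend on $\cA$. It would be interesting to know how small such a family can be.

\end{document}
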